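# Treating interference as noise beyond the noisy-interference regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new condition under which Gaussian inputs and treating interference as noise (TIN) achieve the sum capacity of the two-user MIMO Gaussian interference channel. It strictly contains the conditions of Annapureddy–Veeravalli and Shang–Poor, and it is new even for single antennas. For the symmetric scalar channel, the known condition $4h^2(1+h^2P)^2\le 1$ is replaced by
$$h^2(1+h^2P)(2+h^2P)\le 1 .$$
At low SNR this raises the threshold on $h^2$ from $1/4$ to $1/2$, which is best possible. At high SNR we raise the threshold on $h^2(1+h^2P)^2$ from $1/4$ to $2$, and show that it cannot exceed $e$. We also strictly improve the symmetric MISO and SIMO thresholds at every SNR. The converse integrates a monotone matrix-valued gradient along a line segment in the space of Gaussian channels.

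## 1. Setting and previous results

For $i=1,2$ and $j=3-i$, receiver $i$ observes
$$Y_i=H_{i1}X_1+H_{i2}X_2+Z_i,\qquad Z_i\sim\mathcal N(0,I).$$
All quantities are real, logarithms are natural, and user $i$ has average power at most $P_i>0$. The sum capacity is $C_{\rm sum}$.

Let $H_i=[H_{i1}\ H_{i2}]$. For input covariances $Q=\operatorname{diag}(Q_1,Q_2)$, put
$$\Sigma_i=I+H_iQH_i^\top,\qquad N_i=I+H_{ij}Q_jH_{ij}^\top .$$
TIN achieves the sum rate $R(Q)=\frac12\sum_i(\log\det\Sigma_i-\log\det N_i)$. Define
$$T^i=H_i^\top\Sigma_i^{-1}H_i,\qquad S_i=H_{ji}^\top N_j^{-1}H_{ji},\qquad L_i=T^1_{ii}+T^2_{ii}-S_i=2\nabla_{Q_i}R,$$
where $T^i_{kl}$ denotes a block of $T^i$.

A feasible $Q$ is a *KKT point* if there are $\mu_i\ge0$ such that
$$W_i:=\mu_iI-L_i\succeq0,\qquad W_iQ_i=0,\qquad \mu_i(P_i-\operatorname{tr}Q_i)=0 .$$
Every local maximizer of $R$ is a KKT point.

**Scalar channels.** Here $Y_1=X_1+aX_2+Z_1$ and $Y_2=bX_1+X_2+Z_2$. We take full power, so $N_1=1+a^2P_2$ and $N_2=1+b^2P_1$. We say that *TIN is optimal* if $C_{\rm sum}=R(P_1,P_2)$. Shang–Kramer–Chen [2], Motahari–Khandani [3] and Annapureddy–Veeravalli [4] proved that TIN is optimal if
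$$|a|N_2+|b|N_1\le1. \tag{1}$$

**MIMO channels.** The most general previous result I know is due to Shang and Poor [5, Theorem 2]. It gives $C_{\rm sum}=R(Q)$ for a maximizer $Q$ with $Q_1,Q_2\neq0$, provided there are genie parameters $B_i,\Omega_i$ with
$$\begin{bmatrix}I&B_i\\B_i^\top&\Omega_i\end{bmatrix}\succ0,\qquad \Omega_i\preceq I-B_j\Omega_j^{-1}B_j^\top,\qquad J_iQ_i=0,\qquad J_i^\top J_i\preceq W_i. \tag{2}$$
Here $\Xi_i=\Omega_i-B_i^\top N_i^{-1}B_i$ and $J_i=\Xi_i^{-1/2}(H_{ji}-B_i^\top N_i^{-1}H_{ii})$.

For full-rank $Q$, condition (2) is the condition in the main theorem of Annapureddy and Veeravalli [1]. It also contains the noisy-interference condition of [6]. For scalar channels at full power it reduces to (1).

**Symmetric MISO and SIMO channels.** Let $c=\cos\theta$ and $s=\sin\theta$, with $0\le\theta<\pi/2$. Let $d=(c,s)^\top$, $f=(1,0)^\top$, $h>0$ and $P_i=P$. The SIMO channel has $H_{ii}=d$ and $H_{ij}=hf$. The MISO channel has the transposed gains. With $N=1+h^2P$, Theorems 2 and 3 of [1] show that TIN achieves $C_{\rm sum}$ up to the threshold $h_0$ that solves
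$$h^2-s^2=(c/N-h)_+^2 . \tag{3}$$

**Recent work.** Qu et al. [7] prove TIN results for finite alphabets, and cite [2–4] for the exact Gaussian results. The preprints [8, 9] assert optimality of Gaussian signalling in much greater generality, the latter in a model that requires inputs to be independent across vector symbols. I have neither verified nor used those claims.

## 2. New results

At a KKT point, define
$$A_i=\mu_iI-H_{ji}^\top\Sigma_j^{-1}H_{ji},\qquad F_i=H_{ii}^\top\Sigma_i^{-1}H_{ij}.$$

**Theorem 1 (MIMO).** Let $Q$ be a KKT point of any rank.

(a) Suppose there are matrices $C_1,C_2$ such that, for $i=1,2$,
$$\begin{bmatrix}W_i&C_i\\C_i^\top&A_j\end{bmatrix}\succeq0,\qquad
\begin{bmatrix}A_i&F_i+C_i\\(F_i+C_i)^\top&\mu_jI\end{bmatrix}\succeq0. \tag{4}$$
Then $C_{\rm sum}=R(Q)$.

(b) Condition (2) implies condition (4).

Condition (4) is a linear matrix inequality in $C_i$. If $Q$ has full rank and $\mu_1,\mu_2>0$, then $W_i=0$ forces $C_i=0$, and the test has no free parameters:
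$$\mu_jH_{ji}^\top\Sigma_j^{-1}H_{ji}+F_iF_i^\top\preceq\mu_1\mu_2I,\qquad i=1,2.$$
The next two theorems show that (4) is strictly weaker than the earlier conditions.

**Theorem 2 (scalar).** TIN is optimal if
$$a^2N_2+b^2N_1^2\le1\quad\text{and}\quad a^2N_2^2+b^2N_1\le1. \tag{5}$$
It is not optimal if $a^2N_2+b^2N_1>1$.

In particular, if $a^2+b^2<1$, TIN is optimal at all sufficiently small powers. If $a^2+b^2>1$, it is optimal at no positive powers.

The negative statement is the familiar comparison with time division (see [2]). Condition (5) holds whenever $(aN_2)^2+(bN_1)^2\le1$, so the $\ell^1$ ball in (1) is enlarged to a region containing the $\ell^2$ ball.

**Theorem 3 (symmetric MISO and SIMO).** Both channels have $C_{\rm sum}=\log(1+Pc^2/N+Ps^2)$ whenever
$$(h^2-s^2)\,N\,\big((N+1)c^2+N^2s^2\big)\le c^4 . \tag{6}$$
This is a threshold condition $h\le h_1$, and $h_1>h_0$ for every $P>0$ and every $\theta\in[0,\pi/2)$.

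**Theorem 4 (scalar, large interference-to-noise ratios).** For each $\varepsilon>0$ there is an $N_*$ with the following property. Suppose $N_1,N_2\ge N_*$, and let $\rho=\max(a^2N_2^2,\ b^2N_1^2)$. Then TIN is optimal if $\rho\le2-\varepsilon$, and is not optimal if $\rho\ge e+\varepsilon$.

For the symmetric scalar channel, the thresholds compare as follows.

| Quantity | Sufficient by [2–4] | Sufficient here | Necessary |
|---|---|---|---|
| $h^2$, as $P\to0$ | $1/4$ | $1/2$ | $1/2$ |
| $h$, at $P=1$ | $0.424$ | $0.570$ | $0.605$ |
| $h^2(1+h^2P)^2$, as $P\to\infty$ | $1/4$ | $2$ | $e$ |

## 3. A monotone gradient

Let $X$ be a random matrix with $n$ columns, mean zero and finitely many values. For any random matrix $V$ with $n$ columns, write $\langle V\rangle=\frac1n\mathbb E[VV^\top]$. Put $K=\langle X\rangle$.

For $M\succeq0$, let
$$Y_M=MX+Z_M,$$
where $Z_M$ is independent of $X$ and has i.i.d. $\mathcal N(0,M)$ columns. If $M=H^\top H$, then $Y_M$ can be realized as $H^\top(HX+Z)$, which is a sufficient statistic for $X$ from $HX+Z$. Define
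$$\mathcal I(M)=\tfrac1nI(X;Y_M),\qquad \Phi(M)=\big\langle X-\mathbb E[X|Y_M]\big\rangle .$$
Both functions are continuous on $M\succeq0$, by dominated convergence. We use the matrix I-MMSE identity [10–12]:
$$\nabla\mathcal I(M)=\tfrac12\Phi(M)\qquad(M\succ0). \tag{7}$$

Fix a reference matrix $Q\succeq0$, which need not equal $K$. We parametrize channels by
$$T=M(I+QM)^{-1}=H^\top(I+HQH^\top)^{-1}H .$$
This map is a homeomorphism from $\{M\succeq0\}$ onto the convex set
$$\mathcal T=\{T\succeq0:\ Q^{1/2}TQ^{1/2}\prec I\},$$
with inverse $M=T(I-QT)^{-1}$. For $M\succ0$ it reads $T^{-1}=M^{-1}+Q$. Hence the map and its inverse preserve the semidefinite order, and by continuity this extends to singular matrices.

For $T\in\mathcal T$ with corresponding $M$, define
$$\begin{aligned}
D(T)&=\log\det(I+QM)+\operatorname{tr}[T(K-Q)]-2\mathcal I(M),\\
V_M&=(I+QM)\,\mathbb E[X|Y_M]-QY_M,\\
G(T)&=\langle V_M\rangle\succeq0 .
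\end{aligned}$$
Note that $D(0)=0$.

The quantity $D(T)$ is $2/n$ times the relative entropy of the output from the output of an i.i.d. $\mathcal N(0,Q)$ input. The process $V_M$ is a matrix-time version of Föllmer's drift, whose martingale property is well known (see [13]). The assumption $\mathbb EX=0$ is essential in Lemma 6 below. The idea that centering sharpens Gaussian entropy inequalities appears, in a different setting, in [14].

**Lemma 5.** For all $T,T'\in\mathcal T$:

(a) $D(T')-D(T)=\int_0^1\operatorname{tr}\big[(T'-T)\,G(T+t(T'-T))\big]\,dt$.

(b) If $T\preceq T'$, then $G(T)\preceq G(T')$.

*Proof.* (a) The decomposition
$$X-QZ_M=V_M+(I+QM)\big(X-\mathbb E[X|Y_M]\big)$$
is orthogonal, because $V_M$ is a function of $Y_M$. Therefore
$$G(T)=K+QMQ-(I+QM)\Phi(M)(I+MQ).$$
For $T\succ0$, differentiating $T^{-1}=M^{-1}+Q$ gives $dM=(I+MQ)\,dT\,(I+QM)$. It follows that
$$d\log\det(I+QM)=\operatorname{tr}[(Q+QMQ)\,dT].$$
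Together with (7), this gives $dD=\operatorname{tr}[G(T)\,dT]$, which proves (a) for positive definite endpoints. In general, add $\epsilon I$ to both endpoints and let $\epsilon\downarrow0$.

(b) Write $M'=M+B$ with $B\succeq0$. Realize $Y_{M'}=Y_M+Y_B$ with independent noises. The sum is sufficient for $X$ from the pair $(Y_M,Y_B)$, so
$$V_{M'}=(I+QM+QB)\,\mathbb E[X|Y_M,Y_B]-QY_M-QY_B.$$
Since $\mathbb E[Y_B|Y_M]=B\,\mathbb E[X|Y_M]$, we obtain $\mathbb E[V_{M'}|Y_M]=V_M$. Jensen's inequality gives (b). ∎

Now suppose that $X$ has independent row blocks $X_1,X_2$, and that $Q=\operatorname{diag}(Q_1,Q_2)$. Then $K=\operatorname{diag}(K_1,K_2)$. Let $D_i,G_i$ be the functions above for the pair $(X_i,Q_i)$.

The channel from $X_2$ that remains when $X_1$ is known has parameter
$$\sigma(T):=M_{22}(I+Q_2M_{22})^{-1}.$$
To express this in terms of $T$, remove the contribution of $Q_1$ from $I+HQH^\top$ by the Woodbury identity. This gives
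$$\sigma(T)=T_{22}+T_{21}Q_1^{1/2}\big(I-Q_1^{1/2}T_{11}Q_1^{1/2}\big)^{-1}Q_1^{1/2}T_{12}. \tag{8}$$
The map $(B,C)\mapsto B^\top C^{-1}B$ is jointly convex in the semidefinite order for $C\succ0$. Hence $\sigma$ is convex on $\mathcal T$ in that order.

**Lemma 6.**

(a) If $T=\operatorname{diag}(T_1,T_2)\in\mathcal T$, then
$$D(T)=D_1(T_1)+D_2(T_2),\qquad G(T)=\operatorname{diag}\big(G_1(T_1),G_2(T_2)\big).$$

(b) If $U\succeq0$ and $U_{11}Q_1=0$, then for every $T\in\mathcal T$,
$$\operatorname{tr}[UG(T)]\le\operatorname{tr}[U_{11}K_1]+\operatorname{tr}\big[U_{22}\,G_2(\sigma(T))\big].$$

*Proof.* (a) Here $M$ is block diagonal, so the channel splits into two independent channels. The two blocks of $V_M$ are independent and have mean zero.

(b) Reveal $X_1$ to the estimator, and put
$$\tilde V=(I+QM)\,\mathbb E[X|Y_M,X_1]-QY_M .$$
Then $\mathbb E[\tilde V|Y_M]=V_M$, so $G(T)\preceq\langle\tilde V\rangle$.

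Given $(Y_M,X_1)$, a sufficient statistic for $X_2$ is
$$Y'=(Y_M)_2-M_{21}X_1=M_{22}X_2+(Z_M)_2 .$$
The second block of $\tilde V$ is therefore
$$\tilde V_2=(I+Q_2M_{22})\,\mathbb E[X_2|Y']-Q_2Y'.$$
It is independent of $X_1$, has mean zero, and satisfies $\langle\tilde V_2\rangle=G_2(\sigma(T))$.

The first block of $\tilde V$ differs from $X_1$ by a matrix whose columns lie in the range of $Q_1$. Since $U\succeq0$ and $U_{11}Q_1=0$, we also have $U_{21}Q_1=0$. Replacing the first block by $X_1$ therefore leaves $\operatorname{tr}[U\langle\tilde V\rangle]$ unchanged. After this replacement, the second-moment matrix is $\operatorname{diag}(K_1,G_2(\sigma(T)))$. ∎

## 4. Proof of Theorem 1

### Part (a)

TIN achieves $R(Q)$, so only the converse is needed. Take any code of length $n$, and let $X_1,X_2$ be the independent transmitted codewords. Subtract the mean of each. This changes no mutual information and does not increase power. Thus Section 3 applies, with $\operatorname{tr}K_i\le P_i$.

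By the definition of $D$,
$$\begin{aligned}
\tfrac2nI(X_1,X_2;Y_i)&=\log\det\Sigma_i+\operatorname{tr}[T^i(K-Q)]-D(T^i),\\
\tfrac2nI(X_j;Y_i|X_i)&=\log\det N_i+\operatorname{tr}[S_j(K_j-Q_j)]-D_j(S_j).
\end{aligned}$$
Put $\Delta_i=D(T^i)-D_i(S_i)$. Subtracting the second line from the first and summing over $i$ gives
$$\frac2n\sum_iI(X_i;Y_i)=2R(Q)+\sum_i\operatorname{tr}[L_i(K_i-Q_i)]-\Delta_1-\Delta_2 .$$
The KKT conditions imply $\operatorname{tr}[L_i(K_i-Q_i)]\le-\operatorname{tr}[W_iK_i]$. By Fano's inequality, it therefore suffices to prove
$$\Delta_1+\Delta_2+\operatorname{tr}[W_1K_1]+\operatorname{tr}[W_2K_2]\ge0. \tag{9}$$

Let $U$ and $U'$ be the first and second matrices in (4) for $i=1$. We have $A_1-W_1=T^1_{11}-S_1$ and $\mu_2I-A_2=T^1_{22}$. Hence
$$U'-U=T^1-\operatorname{diag}(S_1,0). \tag{10}$$
Consider the segment
$$T_t=(1-t)T^1+t\operatorname{diag}(S_1,0),\qquad 0\le t\le1,$$
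which lies in $\mathcal T$. Lemmas 5(a) and 6(a) give
$$\Delta_1=\int_0^1\Big(\operatorname{tr}[U'G(T_t)]-\operatorname{tr}[UG(T_t)]\Big)\,dt .$$

For the first term, note that $T_t\succeq\operatorname{diag}(tS_1,0)$ and $U'\succeq0$. Lemmas 5(b) and 6(a) give
$$\operatorname{tr}[U'G(T_t)]\ge\operatorname{tr}[A_1G_1(tS_1)].$$

For the second term, note that $\sigma(T^1)=S_2$ and $\sigma(\operatorname{diag}(S_1,0))=0$. Convexity gives $\sigma(T_t)\preceq(1-t)S_2$. Since $U\succeq0$ and $W_1Q_1=0$, Lemmas 6(b) and 5(b) give
$$\operatorname{tr}[UG(T_t)]\le\operatorname{tr}[W_1K_1]+\operatorname{tr}\big[A_2G_2((1-t)S_2)\big].$$

Set $\gamma_i=\int_0^1\operatorname{tr}[A_iG_i(tS_i)]\,dt$. We have shown that
$$\Delta_1+\operatorname{tr}[W_1K_1]\ge\gamma_1-\gamma_2 .$$
Exchanging the users gives $\Delta_2+\operatorname{tr}[W_2K_2]\ge\gamma_2-\gamma_1$. The sum of these two inequalities is (9). ∎

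### Part (b)

In this part $X\sim\mathcal N(0,Q)$. For an observation $HX+\text{Gaussian noise}$ with total covariance $\Sigma$, call $H^\top\Sigma^{-1}H$ its *parameter*. The parameter is unchanged by invertible linear processing and is additive over independent components. It can only decrease when components are discarded or noise is added.

Assume (2). Let $Y_i'=H_{ji}X_i+Z_i'$, where the covariance of $(Z_i,Z_i')$ is the first matrix in (2). Put $\hat J_i=-\Xi_i^{-1/2}B_i^\top N_i^{-1}H_{ij}$ and $J=[J_1\ \hat J_1]$. The observation
$$\Xi_1^{-1/2}\big(Y_1'-B_1^\top N_1^{-1}Y_1\big)=J_1X_1+\Xi_1^{-1/2}\big(Z_1'-B_1^\top N_1^{-1}(H_{12}X_2+Z_1)\big)$$
has signal matrix $J$. The first term vanishes almost surely, because $J_1Q_1=0$. The second term has covariance $I$ and is independent of $(X_1,\,H_{12}X_2+Z_1)$.

It follows that $(Y_1,Y_1')$ has parameter $T^1+J^\top J$. With $X_1$ removed, its parameter for $X_2$ is $S_2+\hat J_1^\top\hat J_1$.

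Likewise, $(Y_2,Y_2')$ with $X_2$ removed has parameter $S_1+\hat J_2^\top\hat J_2$ for $X_1$. This last observation is equivalent to $H_{21}X_1$ in noise of covariance $I-B_2\Omega_2^{-1}B_2^\top\succeq\Omega_1$. It is therefore a degraded version of $Y_1'$, and
$$T^1+J^\top J\succeq\operatorname{diag}\big(S_1+\hat J_2^\top\hat J_2,\ 0\big). \tag{11}$$

The first diagonal block of (11), together with $W_1\succeq J_1^\top J_1$, gives $A_1\succeq\hat J_2^\top\hat J_2$. By symmetry, $A_2\succeq\hat J_1^\top\hat J_1$.

Choose $C_1=J_1^\top\hat J_1$. Then $U\succeq J^\top J\succeq0$, and (10) and (11) give $U'\succeq0$. The case $i=2$ is symmetric. ∎

## 5. Proof of Theorem 2

Take $Q_i=P_i$, $\mu_i=L_i$ and $W_i=C_i=0$. Then $\Sigma_i=N_i+P_i$, and
$$A_1=\frac1{\Sigma_1}-\frac{b^2}{N_2}=\frac{1-b^2N_1}{\Sigma_1N_2},\qquad A_2=\frac{1-a^2N_2}{\Sigma_2N_1},\qquad \mu_2=A_2+\frac{a^2}{\Sigma_1},\qquad F_1=\frac a{\Sigma_1}. \tag{12}$$
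Under (5), both $A_i$ are nonnegative. Hence both $\mu_i$ are nonnegative, and $Q$ is a KKT point. Using $a^2\Sigma_2=a^2N_2+N_1-1$, we find
$$A_1\mu_2-F_1^2=A_1A_2-\frac{a^2b^2}{\Sigma_1N_2}=\frac{1-a^2N_2-b^2N_1^2}{\Sigma_1\Sigma_2N_1N_2}\ge0 .$$
This verifies (4) for $i=1$, and the case $i=2$ is symmetric. Theorem 1 shows that TIN is optimal.

Time division, with time fractions proportional to the powers, achieves $\frac12\log(1+P_1+P_2)$. The negative statement follows from the identity
$$e^{2R}-(1+P_1+P_2)=\frac{P_1P_2}{N_1N_2}\big(1-a^2N_2-b^2N_1\big).$$
The final assertions hold because $N_i\ge1$, and $N_i\to1$ as the powers tend to zero. ∎

## 6. Proof of Theorem 3

Put
$$\alpha=c^2+Ns^2,\qquad\beta=c^2+N^2s^2,\qquad\delta=N+P\alpha,\qquad\mu=\frac\beta{N\delta}.$$
The claimed sum capacity is $\log(\delta/N)$. Direct expansion gives
$$\alpha\beta=c^4+Ns^2(\beta+Nc^2). \tag{13}$$
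Hence (6) is equivalent to each of the two inequalities
$$h^2N(\beta+Nc^2)\le\alpha\beta,\qquad\qquad h^2N^2c^2\le(\alpha-h^2N)\beta . \tag{14}$$

**SIMO.** Take $Q_i=P$. Then $R(Q)=\log(\delta/N)$, $S_i=h^2/N$, and
$$T^1=\frac1\delta\begin{bmatrix}\alpha&hc\\hc&h^2+\alpha-1\end{bmatrix}.$$
This gives $L_i=\mu>0$, so $Q$ is a KKT point with $\mu_i=\mu$ and $W_i=0$. Also $A_i=(\alpha-h^2N)/(N\delta)$ and $F_i=hc/\delta$. With $C_i=0$, condition (4) is the second inequality in (14).

**MISO.** Let
$$g=\frac{(c,\,Ns)^\top}{\sqrt\beta},\qquad g_\perp=\frac{(Ns,\,-c)^\top}{\sqrt\beta},$$
and take $Q_i=Pgg^\top$. This is the beamformer used in [1]. Then $N_i=N\alpha/\beta$ and $\Sigma_i=\alpha\delta/\beta$, so $R(Q)=\log(\delta/N)$. Moreover,
$$L_i=\mu\Big[\frac N\alpha dd^\top-(N-1)ff^\top\Big].$$
This matrix satisfies $L_ig=\mu g$ and $\operatorname{tr}(\mu I-L_i)=\mu\beta/\alpha$. Thus $Q$ is a KKT point with $\mu_i=\mu$, and
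$$W_i=\mu\frac\beta\alpha\,g_\perp g_\perp^\top,\qquad A_i=\mu\operatorname{diag}(k,1),\qquad F_i=\mu\frac{hN}\alpha\,df^\top,$$
where $k=1-h^2N/\alpha$. By (14), $k\ge h^2N^2c^2/(\alpha\beta)>0$.

Choose $C_i=-\mu x\,g_\perp f^\top$ with $x=hN^2cs/(\alpha\sqrt\beta)$. The first inequality in (4) becomes $x^2\le k\beta/\alpha$. It holds because $N^2s^2\le\beta$ gives
$$x^2\le h^2N^2c^2/\alpha^2\le k\beta/\alpha .$$

Next, $F_i+C_i=\mu\,yf^\top$, where
$$y=\frac{hN}{\alpha\beta}\big(c^3,\ s(\beta+Nc^2)\big)^\top .$$
The second inequality in (4) becomes $y_1^2/k+y_2^2\le1$. By (14) and (13),
$$\frac{y_1^2}k+y_2^2\le\frac{c^4}{\alpha\beta}+\frac{Ns^2(\beta+Nc^2)}{\alpha\beta}=1 .$$

**Strict improvement.** The left side of (6) is nonpositive for $h\le s$, and increases strictly to infinity for $h\ge s$. So (6) defines a threshold $h_1>s$. If $h_0=s$, we are done.

Otherwise, at $h=h_0$, equation (3) gives $hN<c$ and $\beta=2hcN$. The left side of (6) then equals
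$$c(c-hN)^2(c+2h)\le c(c-h)^2(c+2h)<c^4,$$
where the last step is the AM–GM inequality. Hence $h_1>h_0$. ∎

## 7. Proof of Theorem 4

### Sufficiency

Rescale the inputs to unit power, and take $Q=I$. Formula (8) becomes
$$\sigma(T)=T_{22}+\frac{T_{12}^2}{1-T_{11}}.$$
A matrix $T\succeq0$ with $T_{11}<1$ lies in $\mathcal T$ exactly when $\sigma(T)<1$. We replace the single segment of Section 4 by an average over paths with two segments.

**Lemma 7.** Let $T\in\mathcal T$ have rank one and diagonal entries $p,q$. Let $0<\tau<p$ and $\kappa=q\tau/(p-\tau)$. Suppose that $\eta:=q/(1-p)+\kappa<1$. Then
$$D(T)\ge\frac p\tau D_1(\tau)-\frac\kappa2\,G_2(\eta).$$

*Proof.* For $0\le r\le\tau$, put $\kappa_r=qr/(p-r)\le\kappa$ and $T'=T+\operatorname{diag}(0,\kappa_r)$. On the segment from $T$ to $T'$ we have $\sigma\le\eta$. Lemmas 5 and 6(b) give
$$D(T')-D(T)\le\kappa_rG_2(\eta).$$
The matrix $T'-\operatorname{diag}(r,0)$ has nonnegative diagonal and zero determinant, so it is positive semidefinite. Lemmas 5 and 6(a) give
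$$D(T')\ge D_1(r)+(p-r)G_1(r).$$
Since $D_1'=G_1$, the two bounds combine to
$$\frac{D(T)}{(p-r)^2}\ge\frac d{dr}\,\frac{D_1(r)}{p-r}-\frac{qr}{(p-r)^3}\,G_2(\eta).$$
Integrate over $[0,\tau]$, using
$$\int_0^\tau\frac{dr}{(p-r)^2}=\frac\tau{p(p-\tau)},\qquad\int_0^\tau\frac{r\,dr}{(p-r)^3}=\frac{\tau^2}{2p(p-\tau)^2}.$$
Multiplying the result by $p(p-\tau)/\tau$ proves the lemma. ∎

Assume $\rho\le2-\varepsilon$. Below, $o(1)$ refers to $\min(N_1,N_2)\to\infty$. It is uniform over these channels and does not depend on the code.

After rescaling, $S_1=1-1/N_2$ and $S_2=1-1/N_1$. The matrix $T^1$ has rank one, with diagonal entries $p_0=P_1/\Sigma_1$ and $q_0=(N_1-1)/\Sigma_1$. They satisfy
$$q_0\le1-p_0\le\frac{N_1}{P_1}=\frac{b^2N_1}{N_2-1}\le\frac\rho{N_1(N_2-1)} .$$
In particular $L_1\ge p_0-S_1>0$ for large $N_1,N_2$, and likewise $L_2>0$. So full power is a KKT point with $W_i=0$.

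Let $\lambda=1-1/(N_2\sqrt{N_1})$. Apply Lemma 7 with $T=\lambda T^1$ and $\tau=S_1$. The bounds above give
$$p-S_1=\frac{1-o(1)}{N_2},\qquad\frac q{1-p}\le\frac{q_0}{1-\lambda}=o(1),\qquad\kappa\le\frac{\rho+o(1)}{N_1}.$$
Thus $\eta=o(1)$, and the hypotheses of the lemma hold.

By Lemma 5, $D(T^1)\ge D(\lambda T^1)$ and $D_i(S_i)\ge0$. The same lemma gives
$$D_2(S_2)=\int_0^{S_2}G_2(r)\,dr\ge(S_2-\eta)\,G_2(\eta).$$
Consequently,
$$\Delta_1\ge(1-o(1))\frac{D_1(S_1)}{N_2}-\Big(\frac\rho2+o(1)\Big)\frac{D_2(S_2)}{N_1}.$$
Adding the symmetric bound for $\Delta_2$ yields
$$\Delta_1+\Delta_2\ge\Big(1-\frac\rho2-o(1)\Big)\Big(\frac{D_1(S_1)}{N_2}+\frac{D_2(S_2)}{N_1}\Big)\ge0$$
for large $N_1,N_2$. This is (9), so TIN is optimal.

### Necessity

Return to the original scaling. For a fraction $t$ of the time, let user 2 transmit alone with power $\Pi$. For the remaining time, use TIN with powers $P_1$ and $(P_2-t\Pi)/(1-t)$. At $t=0$, the derivative of twice the sum rate is
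$$\log(1+\Pi)-2R+L_2(P_2-\Pi).$$
If TIN is optimal, this is nonpositive for every $\Pi>0$. Letting $\Pi\to\infty$ shows that $L_2>0$. Taking $\Pi=1/L_2$ then shows that $L_2e^{2R}>1/e$.

On the other hand, the formula for $\mu_2=L_2$ in (12) gives
$$L_2e^{2R}=\frac1{N_2}+\frac{(1-a^2N_2)P_1}{N_1^2N_2}\le\frac1{N_2}+\frac1{b^2N_1^2}.$$
Hence $b^2N_1^2<e+\varepsilon$ once $N_2$ is large. By symmetry, $a^2N_2^2<e+\varepsilon$ once $N_1$ is large. ∎

## 8. What remains open

Theorem 2 determines the boundary of the scalar TIN regime in the low-power limit. At fixed positive power, the exact boundary remains open. In the limit of Theorem 4, the critical value of $\rho$ lies between $2$ and $e$. I conjecture that it equals $e$, but have not proved this.
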